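\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}

\title{The exact length of subwords needed to recover a long cyclic word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k(n)$ be the least $k$ such that a binary cyclic word of length $n$ is always determined by the set of its scattered subwords of length at most $k$. Luchinin, Puzynina and Rao proved that $k(n)\le\frac34n+4$ and asked for the exact value. We show that for $n\ge99$ the number $4k(n)$ equals $3n$, $3n+5$, $3n-6$ or $3n-1$, according as $n\equiv0,1,2,3\pmod 4$. This follows from a stability theorem: for $n\ge28$, outside one explicit family of pairs, subwords of length at most $\frac57n+3$ already suffice.
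\end{abstract}

\section{Introduction}

How long must the scattered subwords of a word be in order to determine it? For ordinary words of length $n$ and sets of subwords, the classical answer is $\lfloor n/2\rfloor+1$, see \cite{Lo83}. If a word is identified with its reverse complement, the answer is about $\frac23n$ \cite{ELST}. If multiplicities are also given, length $O(\sqrt n)$ is enough \cite{KR}, and the known lower bounds are much smaller \cite{DS}. The recovery of a cyclic shift of a known word is studied in \cite{Le}.

This paper is about the following question of Luchinin, Puzynina and Rao \cite{LPR}.

\medskip
\textbf{Problem:} Find the least number $k(n)$ such that distinct binary cyclic words of length $n$ always have distinct sets of cyclic subwords of length at most $k(n)$.
\medskip

They proved that $k(n)\le\frac34n+4$, computed $k(n)$ for $n\le32$, and gave examples showing that $k(n)\ge g(n)$, where $g$ is the function in Table~\ref{tab}. They suggested that these examples are optimal for large $n$, and left the exact value open. We know of no later improvement.

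\begin{table}[h]
\centering
\caption{The function $g$, and the lengths for which we prove $k(n)=g(n)$}\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$n \bmod 4$ & 0 & 1 & 2 & 3\\ \hline
$4g(n)$ & $3n$ & $3n+5$ & $3n-6$ & $3n-1$\\ \hline
$k(n)=g(n)$ for & $n\ge60$ & $n\ge29$ & $n\ge102$ & $n\ge67$\\ \hline
\end{tabular}
\end{table}

Our main result confirms their prediction.

\begin{theorem}\label{th:main}
For $n\ge28$ we have $g(n)\le k(n)\le\max\{g(n),\lfloor\frac57n\rfloor+3\}$. Hence $k(n)=g(n)$ for the lengths in Table~\ref{tab}, and in particular for all $n\ge99$. For $n\ge127$, exactly one pair of cyclic words needs subwords of length $g(n)$, up to exchanging the letters.
\end{theorem}

Together with the values computed in \cite{LPR}, this gives $k(n)\le\lfloor\frac34n\rfloor+2$ for every $n$. Equality holds whenever $n\ge9$ and $n\equiv1\pmod4$, so the constant $2$ is optimal. The value of $k(n)$ remains unknown for $31$ lengths, all between $34$ and $98$.

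Theorem~\ref{th:main} is deduced from the next statement, which shows that the constant $\frac34$ is due to a single family of pairs (see Definition~\ref{def:exc}).

\begin{theorem}\label{th:stab}
Two distinct binary cyclic words of length $n\ge28$ either form an exceptional pair or are distinguished by a subword of length at most $\frac57n+3$.
\end{theorem}

From \cite{LPR} we take the extremal examples and the basic device: keep all the $1$'s, or one letter of every block, so that only cyclic overlays of the two words have to be excluded, and exclude them by adding blocks. That paper starts from the longest blocks. We start from the shortest ones and follow the chain of symmetry groups of the truncated words. The proofs of both theorems use no computation and no result of \cite{LPR}.

Section~2 sets up the notation. Section~3 contains the lower bound, the treatment of exceptional pairs, and the tools for the upper bound. In Section~4 we prove the two theorems, and in Section~5 we discuss what remains open.

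\section{Definitions and notation}

A \emph{cyclic word} is a conjugacy class of words over $\{0,1\}$, and we denote it by any of its representatives. Its \emph{subwords} are the cyclic words obtained from it by deleting letters. A \emph{block} is a maximal run of equal letters, read cyclically. For distinct cyclic words $u,v$ of length $n$, let $\delta=\delta(u,v)$ be the least length of a \emph{distinguishing} subword, that is, a subword of exactly one of them. Thus $k(n)$ is the maximum of $\delta$.

Unless stated otherwise, $u$ and $v$ both have $p$ letters $1$ and $q$ letters $0$. If $u=0^{a_0}1\cdots0^{a_{p-1}}1$, we call $(a_i)_{i\in\Z_p}$ a \emph{gap vector} of $u$.

\begin{definition}
A \emph{decomposition of order $h$} of the pair $u,v$ is a representation
\[
u=0^{a_0}Y0^{a_1}Y\cdots0^{a_{h-1}}Y,\qquad v=0^{b_0}Y0^{b_1}Y\cdots0^{b_{h-1}}Y,
\]
in which $Y$ begins and ends with $1$, and all $a_i,b_i$ are positive and at least as large as the length of each block of $0$'s in $Y$. We write $p_Y$ for the number of $1$'s in $Y$, and $l_Y$ for the number of blocks of $1$'s in $Y$.
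\end{definition}

\begin{definition}\label{def:exc}
A pair is \emph{exceptional} if, possibly after exchanging the letters or the words, it has a decomposition of order $4$ with $a=(x,x,y,z)$ and $b=(x,x,z,y)$, where $x>y>z$.
\end{definition}

For the rest of this section, $a$ and $b$ are vectors of nonnegative integers indexed by $\Z_h$. They have the same sum and are not rotations of each other. Gap vectors (with $h=p$) and the vectors of a decomposition have these properties.

\begin{definition}
A \emph{test} of \emph{level} $j$ at position $i$ is a pair $(i,j)$ with $1\le j\le a_i$. It \emph{kills} the \emph{shift} $s\in\Z_h$ if $b_{i+s}<j$; the other shifts are its \emph{survivors}. A \emph{separator from $a$ to $b$} is a list of tests that together kill all shifts. Superfluous tests are allowed. Its \emph{size} $\sigma$ is the number of tests and its \emph{weight} $W$ is the sum of their levels. A \emph{separator} is a separator from $a$ to $b$ or from $b$ to $a$.
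\end{definition}

Given a separator, let $c_i$ be the largest level tested at $i$, or $0$ if there is no test at $i$. For gap vectors the word $0^{c_0}1\cdots0^{c_{p-1}}1$ is distinguishing. Indeed, an occurrence of it in the other word would use all the $1$'s, and so would give a shift that no test kills. Hence
\begin{equation}\label{eq:ones}
\delta\le p+W.
\end{equation}

\begin{example}\label{ex}
If $a=(x,x,y,z)$ and $b=(x,x,z,y)$ with $x>y>z\ge0$, then $(0,y+1)$, $(1,z+1)$, $(2,z+1)$ is a separator of size $3$ and weight $y+2z+3$.
\end{example}

We use the following notation throughout.
\begin{itemize}
\item $z$ is the least entry occurring in $a$ or $b$.
\item $A_j=\{i:a_i\ge j\}$, $B_j=\{i:b_i\ge j\}$ and $N_j=|B_j|$. So $\sum_{j\ge1}N_j$ is the sum of $b$.
\item $S_j$ is the set of shifts $s$ with $\min(a_i,j)=\min(b_{i+s},j)$ for all $i$, and $r_j=|S_j|$.
\item $J$ is the least index with $S_J=\varnothing$.
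\end{itemize}
We rotate $b$ so that $0\in S_{J-1}$, and name the vectors so that $|A_J|\ge|B_J|$. Then $\Z_h=S_0\supseteq S_1\supseteq\dots\supseteq S_{J-1}$ is a chain of subgroups. For $j<J$ the set $A_j=B_j$ is a union of cosets of $S_j$. Since the sums agree, $N_J\ge1$. Three facts will be used repeatedly.
\begin{itemize}
\item[(T1)] A test $(i,j)$ has $N_j$ survivors, namely the elements of $B_j-i$.
\item[(T2)] For $1\le j\le J$, each $s\in S_{j-1}\setminus S_j$ is killed by a test of level $j$, because $A_j\ne B_j-s$ and $|A_j|\ge|B_j|$. If $j<J$, this test kills the whole coset $s+S_j$.
\item[(T3)] If the difference sets $A_j-A_j$ and $B_j-B_j$ are not equal, then at most two tests of level $j$ form a separator.
\end{itemize}

\begin{definition}
The pair $a,b$ is \emph{reduced} if for every $j$ with $z+2\le j\le J$ the set $A_j\cup B_j$ meets at least two cosets of $S_{j-1}$.
\end{definition}

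For $j<J$ we have $A_{j+1}\cup B_{j+1}\subseteq B_j$. So a reduced pair satisfies
\begin{equation}\label{eq:two}
N_j\ge2r_j\qquad(z+1\le j<J).
\end{equation}

\section{Preliminary observations and auxiliary statements}

We begin with the lower bound. The extremal cases of the following family are the examples of \cite{LPR}. We need the value of $\delta$ for the whole family.

\begin{proposition}\label{pr:lower}
Let $x>y>z\ge0$, $u=0^x10^x10^y10^z1$ and $v=0^x10^x10^z10^y1$. Then $\delta=y+2z+7\le g(n)$. Equality holds exactly when $(x-y,y-z)$ is $(1,2)$, $(1,1)$, $(2,2)$ or $(2,1)$, which gives $n\equiv0,1,2,3\pmod4$ respectively. In particular, $k(n)\ge g(n)$ for $n\ge11$.
\end{proposition}

\begin{proof}
Example~\ref{ex} and \eqref{eq:ones} give $\delta\le y+2z+7$. The words are mirror images, so for the converse it suffices to consider a subword $w$ of $u$ that is not a subword of $v$. A cyclic word with at most two $1$'s is its own mirror image, so $w$ has three or four $1$'s. Let $c$ be its gap vector, and compare vectors coordinatewise.

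With four $1$'s, we may assume $c\le(x,x,y,z)$. Since $c$ is not below $(y,x,x,z)$, $(x,z,y,x)$ or $(x,x,z,y)$, we get $c_0>y$, $c_1>z$ and $c_2>z$. Thus $|w|\ge y+2z+7$.

With three $1$'s, $c$ is below none of $(2x,z,y)$, $(x+y,x,z)$, $(x+z,y,x)$, $(y+z,x,x)$. Deleting a $1$ from $u$ therefore leaves three possibilities up to rotation:
\begin{itemize}
\item $c\le(2x,y,z)$, which forces $c_0>x+y$ and $c_1>z$;
\item $c\le(x+y,z,x)$, which forces $c_0>x+z$ and $c_2>y$;
\item $c\le(x+z,x,y)$, which forces $c_0>y+z$, $c_1>y$ and $c_2>z$.
\end{itemize}
As $x\ge z+2$ and $y\ge1$, each of them gives $|w|\ge y+2z+7$.

Finally, $n=2x+y+z+4$ gives $4\delta-3n=16-6(x-y)-5(y-z)$, and this number is congruent to $n$ modulo $4$. Its largest values in the residue classes $0,1,2,3$ are $0,5,-6,-1$, attained only at the listed pairs. These pairs give $n=4z+12$, $4z+9$, $4z+14$ and $4z+11$.
\end{proof}

\begin{proposition}\label{pr:frames}
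If the vectors of a decomposition of order $h$ have a separator of size $\sigma$ and weight $W$, then $\delta\le hp_Y+W$ and $\delta\le2hl_Y+W-\sigma$.
\end{proposition}

\begin{proof}
Say the separator goes from $a$ to $b$. Keep all the $1$'s of $u$, or alternatively one letter from each of its $2hl_Y$ blocks. For each test $(i,j)$, add $0$'s until $j$ letters of the block $0^{a_i}$ are kept. An occurrence of the resulting word in $v$ rotates the $1$'s, respectively the blocks, rigidly. Some test has level greater than $z$, and its $0$'s do not fit into a block inside $Y$. So the occurrence sends the blocks $0^{a_i}$ to the blocks $0^{b_{i+s}}$ for some $s$. This is impossible, since $s$ is killed.
\end{proof}

\begin{proposition}\label{pr:exc}
An exceptional pair has $\delta\le g(n)$, and $\delta<g(n)$ if $Y\ne1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:lower} we may assume $Y\ne1$. Note that $|Y|\ge p_Y+l_Y-1$. If $p_Y\ge2l_Y$, then $8l_Y-3\le3|Y|$. Otherwise $l_Y\ge2$, and $4p_Y\le3p_Y+2l_Y-1\le3|Y|$. So Example~\ref{ex} and Proposition~\ref{pr:frames} give $\delta\le3|Y|+y+2z+3$. Put $n'=2x+y+z+4=n-4(|Y|-1)$. By Proposition~\ref{pr:lower}, $\delta\le3|Y|+g(n')-4=g(n)-1$.
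\end{proof}

The next two propositions give further ways to build short distinguishing subwords.

\begin{proposition}\label{pr:blocks}
Let $p\le q$, and let $l$ be the smaller of the numbers of blocks of $0$'s in $u$ and in $v$. Then $\delta\le q+l+1$.
\end{proposition}

\begin{proof}
If the two numbers differ, then $(01)^{l+1}$ is distinguishing, and $l+1\le p\le q$. Otherwise index the blocks of each word by $\Z_{2l}$, giving the blocks of $0$'s even indices. Let their lengths be $\alpha_i+1$ in $u$ and $\beta_i+1$ in $v$. Take a minimal nonnegative vector $c\le\alpha$ for which no even $s$ satisfies $c_i\le\beta_{i+s}$ for all $i$. The word with block lengths $c_i+1$ is distinguishing.

Let $c$ have $m$ nonzero entries. By minimality, for each of them, say $c_i$, there is an even $s_i$ such that $\beta_{i+s_i}=c_i-1$ and $\beta_{i'+s_i}\ge c_{i'}$ for all $i'\ne i$. These $m$ shifts are distinct. If $c_f$ is a largest entry, the positions $f+s_i$ have the same parity and carry entries of $\beta$ with sum at least $mc_f-1$. Hence $\sum c_i\le mc_f\le q-l+1$, and $\delta\le2l+(q-l+1)$.
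\end{proof}

\begin{proposition}\label{pr:merge}
Let $x$ be the largest entry of the gap vectors of $u$ and $v$. Suppose that the vector $c$ of a separator has $m$ entries equal to $x$. Then $\delta\le p+\sum c_i-\max(2m-p,0)$.
\end{proposition}

\begin{proof}
Say the separator goes from $a$ to $b$. We have $m<p$, since otherwise both vectors are constant. In $0^{c_0}1\cdots0^{c_{p-1}}1$ delete every $1$ lying between two gaps of length $x$. At least $2m-p$ letters are deleted. Suppose that the new word occurs in $v$. A gap made of $f$ merged gaps needs at least $f$ gaps of $v$, and every other gap needs at least one. As $v$ has only $p$ gaps, each merged gap uses exactly $f$ gaps, all of length $x$. So the original word also occurs in $v$, a contradiction.
\end{proof}

We now show that it is enough to study reduced pairs, and that for them the high levels cost only about half of their total size.

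\begin{proposition}\label{pr:red}
If $u,v$ have no decomposition, then their gap vectors are reduced and $z=0$. Otherwise the vectors of a decomposition of least order are reduced.
\end{proposition}

\begin{proof}
Gap vectors with $z\ge1$ give a decomposition with $Y=1$. In both situations, suppose that $A_j\cup B_j$ lies in one coset $K$ of $S_{j-1}$, where $z+2\le j\le J$. On $K$ both vectors are at least $j-1\ge1$. Outside $K$ they are equal, $S_{j-1}$-invariant and at most $j-1$. Cutting the words at the blocks indexed by $K$ gives a decomposition of order $r_{j-1}$. This order is less than $h$, because $B_{j-1}$ is a nonempty proper subset of $\Z_h$.
\end{proof}

\begin{proposition}\label{pr:half}
Let $a,b$ be reduced with $J\ge z+2$. Put $r=r_{z+1}$ and $E=\sum_{j\ge z+2}N_j$. There is a separator consisting of
\begin{itemize}
\item at most $r$ tests of levels greater than $z+1$, which kill $S_{z+1}$, and whose levels exceed $z+1$ by at most $E/2+1$ in total;
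\item at most $N_{z+1}/r-1$ tests of level $z+1$.
\end{itemize}
\end{proposition}

\begin{proof}
We choose tests of levels $J,J-1,\dots,z+1$ in turn, so that those of level at least $j$ kill $S_{j-1}$. Let $\ell_j$ be the number of tests of level at least $j$. We must show that $\ell_{z+2}\le r$ and $\sum_{j=z+2}^J\ell_j\le E/2+1$.

At level $J$ we can achieve $\ell_J\le\min(r_{J-1},N_J/2+1)$. If $r_{J-1}=1$, use (T2). If $r_{J-1}\ge2$ and some coset of $S_{J-1}$ meets exactly one of $A_J,B_J$, then one test in this coset suffices. This may require exchanging $a$ and $b$, which changes neither $E$ nor the lower levels. Otherwise $A_J$ and $B_J$ meet the same cosets, and there are at least two of them. Put a test in one that contains at most $N_J/2$ elements of $B_J$. Kill its survivors in $S_{J-1}$ by (T2), and drop superfluous tests.

Fix a chosen test $(i,J)$. Its survivors lie in $B_j-i$ for every $j\le J$. Let $z+2\le j<J$ and $m=N_j/r_j$. The set $B_j-i$ consists of $m$ cosets of $S_j$. One of them is $S_j$, and at least one lies outside $S_{j-1}$, since the pair is reduced. By (T2), one test for each coset that still contains a survivor gives
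\[
\ell_j\le\ell_{j+1}+\min(m-2,\ r_{j-1}/r_j-1).
\]
By induction, $\ell_j\le r_j+r_{j-1}/r_j-1\le r_{j-1}$.

If $r_j\ge2$, then $\ell_j\le r_j+m-2\le mr_j/2=N_j/2$. If $r_{j-1}=1$, then $\ell_j=1\le N_j/2$ by \eqref{eq:two}. At most one level $j<J$ remains, with $r_{j-1}>r_j=1$. For it we have $\ell_J=\ell_{j+1}=1$, $\ell_j\le N_j-1$ and, by (T1), $\ell_j\le N_J+1$. So $\ell_j+\ell_J\le(N_j+N_J)/2+1$. Summing over the levels gives the required bound.

Finally, the remaining survivors lie in the $N_{z+1}/r-1$ cosets of $S_{z+1}$ in $B_{z+1}-i$ other than $S_{z+1}$. Apply (T2) to each.
\end{proof}

The last proposition concerns a single level. Part (a) is the well-known argument for sets of very small doubling, which goes back to Freiman \cite{Fr}. Part (b) uses standard covering and averaging arguments.

\begin{proposition}\label{pr:sets}
Let $B\subseteq\Z_h$ and $t=|B|\ge1$.
\begin{itemize}
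\item[(a)] If $B-B$ is not a proper subgroup, then $|B\cap(B-d)|\le\max(t/2,\,t^2/h)$ for some $d\in B-B$.
\item[(b)] Let $t\le h-2$, and let $\tau$ be the least size of a set with no translate inside $B$. Then $2\le\tau\le(h+t+2)/3$ and $\tau\le4+t^4/h^3$. Moreover, there is a set $C$ of size $\tau-1$ such that $C+s\subseteq B$ for at least one and at most $\lfloor h/\tau\rfloor$ values of $s$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose that $|B\cap(B-d)|>t/2$ for all $d\in B-B$. For $d,d'\in B-B$ the sets $B\cap(B+d)$ and $B\cap(B-d')$ intersect, so $d+d'\in B-B$. Thus $B-B$ is a subgroup, and hence it is $\Z_h$. The average of $|B\cap(B-d)|$ over $\Z_h$ is $t^2/h$.

(b) Say that a point $i$ eliminates $s$ if $i+s\notin B$. Then $\tau$ is the least number of points that eliminate all shifts, and $\tau\ge2$. Fix distinct $f,f'\notin B$. The point $0$ leaves the $t$ shifts $s\in B$, and each is eliminated by either end of the edge $\{f-s,f'-s\}$. These $t$ edges form a multigraph of maximum degree at most $2$ on the $h-1$ nonzero points. A path or cycle with $m$ edges has a vertex cover of size $\lceil m/2\rceil$, which is at most a third of its total number of vertices and edges. So $\tau\le1+(h-1+t)/3$.

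On average, a point leaves a fraction $t/h$ of any given set of shifts. So four suitable points leave at most $t^4/h^3$ shifts, and these can be eliminated one at a time.

In an optimal set, each point is the only one to eliminate some shift. One of the points does so for at most $h/\tau$ shifts. Remove it to obtain $C$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and \ref{th:stab}}

\subsection{Notation and general structure of the proof}

Theorem~\ref{th:main} follows from Theorem~\ref{th:stab} and Propositions~\ref{pr:lower} and \ref{pr:exc}. Indeed, for $n\equiv0,1,2,3\pmod4$ the inequality $\frac57n+3<g(n)+1$ is equivalent to $n>56$, $n>21$, $n>98$, $n>63$ respectively. For $n\ge127$ we have $\frac57n+3<g(n)$. An extremal pair is then exceptional with $Y=1$, and Proposition~\ref{pr:lower} determines it.

We turn to Theorem~\ref{th:stab}. Let $u,v$ be a pair of length $n\ge28$ that is not exceptional. If $u$ has $p$ letters $1$ and $v$ has $p'>p$, then $1^{p+1}$ and $0^{n-p'+1}$ are both distinguishing, so $\delta\le(n+1)/2$. We may therefore assume that both words have $p$ letters $1$ and $q$ letters $0$, and that $p\le q$. Put
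\[
F=\delta-\tfrac57n.
\]
Our goal is $F\le3$. Since $n\ge28$, it is also enough to prove $\delta\le\frac23n+\frac{13}3$.

If there is no decomposition, $a$ and $b$ denote the gap vectors, and we distinguish two cases:
\begin{itemize}
\item $r_1\ge3$ (Lemma~\ref{l1});
\item $r_1\le2$ (Lemma~\ref{l2}).
\end{itemize}
Here we write $l=N_1$ and $E=q-l=\sum_{j\ge2}N_j$, so that $n=p+l+E$. This $l$ is the number in Proposition~\ref{pr:blocks}.

Otherwise $a$ and $b$ denote the vectors of a decomposition of least order $h\ge2$, and we distinguish three cases:
\begin{itemize}
\item $h\le4$ (Lemma~\ref{l3});
\item $h\ge5$ and $r_{z+1}\ge2$ (Lemma~\ref{l4});
\item $h\ge5$ and $r_{z+1}\le1$ (Lemma~\ref{l5}).
\end{itemize}
Here $z\ge1$, and we write $Q$ for the sum of $a$. Since $n\ge Q+h(p_Y+l_Y-1)$, Proposition~\ref{pr:frames} gives, for any separator of size $\sigma$ and weight $W$,
\begin{align}
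\delta-\tfrac23n&\le W-\sigma-\tfrac23(Q-h) &&\text{if }p_Y\ge2l_Y,\label{eq:A}\\
\delta-\tfrac23n&\le W-\tfrac13(2Q-h) &&\text{if }p_Y<2l_Y,\label{eq:B}\\
F&\le W-\tfrac57Q+\tfrac17\gamma h, &&\text{where }\gamma=2p_Y-5l_Y+5.\label{eq:C}
\end{align}
In all five cases the pair $a,b$ is reduced, by Proposition~\ref{pr:red}.

\subsection{Lemmas constituting the proof}

\begin{lemma}\label{l1}
If there is no decomposition and $r_1\ge3$, then $F\le3$.
\end{lemma}

\begin{proof}
Put $r=r_1$. It divides $p$ and $l$, and $l\ge2r$ by \eqref{eq:two}. Take the separator of Proposition~\ref{pr:half}. Let $\sigma'$ be the number of its tests of level at least $2$, so that $\sigma'\le\min(r,E/2+1)$.

\case{1} $p\ge2l$. The sequence of lengths of the blocks of $1$'s is the same in both words. It has period $l/r$, and any $l/r$ consecutive terms have sum $p/r$. In the word that carries the tests, keep one letter of each block, all letters of $l/r$ consecutive blocks of $1$'s, and the $0$'s required by the tests of level at least $2$.

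An occurrence in the other word sends these $l/r$ blocks into blocks of the same total length. So it preserves the sequence of lengths, and comes from a shift in $S_1$. All such shifts are killed. Therefore
\[
\delta\le2l+\frac{p-l}3+\frac E2+1=\frac n2+\frac{7l-p}6+1\le\frac n2+\frac{5p}{12}+1\le\frac{17}{24}n+1<\frac57n+3.
\]

\case{2} $p<2l$, so that $p\le2l-r$. By \eqref{eq:ones}, $\delta\le p+l/r+\sigma'+E/2$. Hence
\[
F\le\frac{2p-5l}7+\frac lr+\sigma'-\frac{3E}{14}.
\]
If $l=2r$, use $p\le3r$ and $\sigma'\le\frac47r+\frac37(E/2+1)$ to get $F\le\frac{17}7$. If $l\ge3r$, use $\sigma'\le r$ and $E\ge p-l$ to get
\[
F\le\frac{p-7l}{14}+\frac lr+r\le\frac{13r}{14}-\Bigl(\frac5{14}-\frac1r\Bigr)l\le3-\frac r7.\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
If there is no decomposition and $r_1\le2$, then $F\le3$.
\end{lemma}

\begin{proof}
By (T2), each shift outside $S_1$ is killed by a test of level $1$.

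\case{1} Some entry is at least $3$. We find a separator of weight $W\le E/2+6$.

Let $J\ge3$. Kill each element of $S_1$ by the test given by (T2). The total weight is $r_1+\sum_{j=1}^{J-1}r_j$. One of these tests has level $J$, so at most $N_J$ tests of level $1$ complete the separator. By \eqref{eq:two},
\[
W\le6+\sum_{j=3}^{J-1}r_j+N_J\le6+\sum_{j=3}^{J-1}\frac{N_j}2+\frac{N_2+N_J}2\le\frac E2+6.
\]
Let $J\le2$. If $A_3=\varnothing$, one test of level $3$ from $b$ is a separator. Otherwise a test of level $3$ has $N_3\le E/2$ survivors. At most two of them need level $2$, so $W\le E/2+5$.

Now \eqref{eq:ones} and Proposition~\ref{pr:blocks} give
\[
\delta\le\tfrac23\bigl(p+\tfrac E2+6\bigr)+\tfrac13(E+2l+1)=\tfrac23n+\tfrac{13}3.
\]

\case{2} All entries are at most $2$. Then $J\le2$, $E=N_2$ and $p\le q\le2l$. We may assume that (T3) applies neither at level $1$ nor at level $2$, since otherwise $\delta\le p+4$. In particular $A_2\ne\varnothing$: if $A_2$ and $B_2$ were both empty, $q\ge p$ would make both vectors constant.

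Take a test of level $2$, which kills $0$ if $J=2$, and then kill its $E$ survivors. At most one of them needs level $2$. This separator has weight at most $E+3$.

There is also a separator of weight at most $l^2/p+3$. If $r_1=2$, Proposition~\ref{pr:half} gives two tests of level $2$ and $l/2-1$ tests of level $1$ at most, and $l/2\le l^2/p$. Let $r_1\le1$. If $A_1-A_1=B_1-B_1$ were a proper subgroup, $q\ge p$ would force each vector to be $2$ on a coset of index two and $0$ elsewhere, and then $u=v$. So by Proposition~\ref{pr:sets}(a), two tests of level $1$ leave at most $l^2/p$ shifts. At most one of these needs level $2$.

Since $p/2\le l\le p$, we have $2p+2l^2/p\le5l$. Thus
\[
\delta\le p+3+\tfrac57E+\tfrac27\,l^2/p\le\tfrac57n+3.\qedhere
\]
\end{proof}

\begin{lemma}\label{l3}
If $h\le4$, then $F\le3$.
\end{lemma}

\begin{proof}
It suffices to find a separator with $W\le\frac23Q+2$, since then \eqref{eq:A} or \eqref{eq:B} gives $\delta\le\frac23n+\frac{11}3$. Within this proof we name the two vectors as convenient.

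\case{1} $h=2$. The minima differ, so let $b$ contain $z$, and let $\beta$ be the larger entry of $a$. One test of level $\beta+1$ from $b$ is a separator, and so are two tests of level $z+1$ from $a$. As $Q\ge\beta+z+1$, we get $W\le\frac23(\beta+1)+\frac13(2z+2)\le\frac23(Q+1)$.

\case{2} $h=3$. Let $z_a,z_b$ be the minima and $y_a,y_b$ the middle values.

Suppose that $y_b<y_a$. A test of level $y_b+1$ kills two shifts, and a test of level $z_b+1$ at a suitable neighbouring position kills the third. The two positions can be taken to be those of the two largest entries of $a$. The weight is $y_b+z_b+2\le\frac23Q+2$.

Suppose that $y_a=y_b=y$. If one vector has maximum $y$, the other has a larger maximum, and one test of level $y+1$ suffices. Otherwise align the maxima. In either direction, a test of level $y+1$ kills both nonzero shifts. The vectors differ at one of the other two positions, and the smaller value there is at most $\mu=\max(z_a,z_b)$. So $W\le y+\mu+2\le\frac23Q+2$, because $Q\ge2y+\mu$ and $\mu\le y$.

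\case{3} $h=4$. First we find a separator with at most two tests. We may assume that (T3) applies at no level. Then the vectors have the same maximum $x$, and the sets $A_x$, $B_x$ have the same difference set.
\begin{itemize}
\item If these sets are singletons, a test of level $x$ has one survivor, and two tests suffice.
\item If they have at least three elements, the vectors are rotations of each other.
\item If they have two elements, the third largest entries agree, again by (T3). So the vectors have the same multiset of entries. They are rotations of each other if the two maxima are opposite, and they give an exceptional pair if the maxima are adjacent.
\end{itemize}
Hence there is a separator with at most two tests, and so one of weight at most $Q-2z$.

If $J=z+1$, (T2) gives another separator, of weight at most $4z+4$. Then $W\le\frac13(4z+4)+\frac23(Q-2z)=\frac23Q+\frac43$.

If $J\ge z+2$, then $2r_{z+1}\le N_{z+1}\le3$, so $r_{z+1}=1$. One test of level $J$ and at most two of level $z+1$ form a separator. Also $Q\ge2z+2J-1$, because $N_{J-1}\ge2$ and $N_J\ge1$. So $W\le\frac23(J+2z+2)+\frac13(Q-2z)\le\frac23Q+\frac53$.
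\end{proof}

\begin{lemma}\label{l4}
If $h\ge5$ and $r_{z+1}\ge2$, then $F\le3$.
\end{lemma}

\begin{proof}
Put $r=r_{z+1}$ and $t=N_{z+1}$. Then $2r\le t\le h-r$ and $t\le Q-h$. The separator of Proposition~\ref{pr:half} has size $\sigma\le r+t/r-1\le t/2+1\le h/2$ and weight
\[
W\le(z+1)\sigma+\frac{Q-zh-t}2+1\le z\sigma+\frac{Q-zh}2+2\le\sigma+\frac{Q-h}2+2.
\]
If $p_Y\ge2l_Y$, then \eqref{eq:A} gives $\delta\le\frac23n+2$. Otherwise we use $\sigma\le\frac23\cdot\frac h2+\frac13\bigl(\frac{Q-h}2+1\bigr)$. This gives $W\le\frac13(2Q-h)+\frac73$, so $\delta\le\frac23n+\frac73$ by \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{l5}
If $h\ge5$ and $r_{z+1}\le1$, then $F\le3$.
\end{lemma}

\begin{proof}
Let $y\ge z$ be the least integer such that one of the vectors has at least two entries not exceeding $y$. Each vector has at most one entry less than $y$. Put $e=\max(J-y-1,0)$.

If $|A_{y+1}|\ne|B_{y+1}|$, then $e=0$. In that case we drop the convention $|A_J|\ge|B_J|$ and name the vectors so that $|A_{y+1}|>|B_{y+1}|$. By this choice, or otherwise by (T2) and $r_{z+1}\le1$, we have:
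\begin{itemize}
\item[$(*)$] every shift is killed by a test of level at most $y+1$, except that for $e>0$ the shift $0$ is killed by a test of level $y+1+e$.
\end{itemize}
Put $t=N_{y+1}\le h-2$ and $D=\sum_{j\ge y+2}N_j$. Let $b_{i_0}=\mu$ be a least entry of $b$, so that $1\le\mu\le y$. Counting by levels and using \eqref{eq:two}, we get
\begin{equation}\label{eq:Q}
Q=hy-(y-\mu)+t+D,\qquad\text{and}\qquad D\ge2(e-1)+N_J\ge2e-1\ \text{ if }e>0.
\end{equation}

If $t=0$, then $A_{y+1}\ne\varnothing$, since otherwise the vectors would be rotations of each other. One test is then a separator, and $\delta\le p+y+1\le p+q/4+1\le\frac58n+1$. From now on $t\ge1$.

Call a shift \emph{cheap} if a test of level at most $\mu+1$ kills it. At most one shift $s_0$ is not cheap, and any test killing it has level at least $y+1$. For $\mu=y$ this follows from $(*)$. For $\mu<y$, the test $(i_0-s,\mu+1)$ exists for all $s$ but at most one, and a test of level at most $y$ can kill $s$ only from the position $i_0-s$.

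Call a separator \emph{good} if its tests have level at most $y+1$, apart from at most one of level $y+1+e$, and at least one test has level at most $\mu+1$. A good separator satisfies
\begin{equation}\label{eq:W}
W\le(y+1)\sigma+e-(y-\mu).
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{There is a good separator of size $\sigma\le\min\{t+1,\ \frac23h,\ \frac13(h+t)+1\}$.}
\medskip

For a first construction, take a test killing $s_0$ as in $(*)$, or any test of level $y+1$ if all shifts are cheap. It has at most $t$ survivors, all cheap. Killing them, and padding with tests of level $1$ if needed, gives a good separator of size $t+1$.

For a second construction, apply Proposition~\ref{pr:sets}(b) to $B_{y+1}$. If no translate of $C$ lies in $A_{y+1}$, then $\tau-1$ tests of level $y+1$ form a separator from $b$ to $a$. Adding a test of level $1$ makes it good. Otherwise put tests of level $y+1$ on a translate of $C$ in $A_{y+1}$, and kill the remaining shifts by $(*)$. In both cases the size is at most
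\begin{equation}\label{eq:tau}
\tau-1+\lfloor h/\tau\rfloor\le\max(\tau,\lfloor h/2\rfloor+1).
\end{equation}

This separator can fail to be good only if it goes from $a$ to $b$ and $\mu<y$. In that case drop superfluous tests, and say that a test \emph{owns} the shifts that it alone kills. If some test owns just one shift and that shift is cheap, replace the test by one of level at most $\mu+1$. Otherwise each test owns at least two shifts, except possibly one test $(i,j)$ that owns only $s_0$. Since $j\ge y+1$, this test also kills the cheap shift $i_0-i$, which no test owns. So there are at most $h/2$ tests, and we add one of level $1$.

Thus the second construction yields a good separator of size at most $\max(\tau,\lfloor h/2\rfloor+1)$. This is at most $\frac23h$, because $h\ge5$ and $\tau\le\frac13(h+t+2)\le\frac23h$. It is at most $\frac13(h+t)+1$ when $t\ge h/2$, while for $t<h/2$ we have $t+1\le\frac13(h+t)+1$. The smaller of the two separators proves the claim.

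\medskip
Let $\sigma$ be as in the claim. We distinguish four cases.

\case{1} $p_Y\ge2l_Y$. Averaging two of the bounds in the claim gives $\sigma\le\frac23t+\frac16h+1$. Also $e\le\frac23D+\frac13$ by \eqref{eq:Q}. So \eqref{eq:A}, \eqref{eq:Q} and \eqref{eq:W} give
\[
\delta-\tfrac23n\le(y-1)\bigl(\sigma-\tfrac23h\bigr)+\bigl(\sigma-\tfrac23t\bigr)+\bigl(e-\tfrac23D\bigr)\le\tfrac16h+\tfrac43.
\]
As $h\le p/2\le n/4$, we get $\delta\le\frac{17}{24}n+\frac43<\frac57n+3$.

\medskip
In the remaining cases $p_Y<2l_Y$. Then $\gamma=2$ if $Y=1$, and $\gamma\le1$ otherwise.

\case{2} Some entry is at least $y+2$. Put $w=\max(e,1)$ and $N=N_{y+1+w}$. If $a$ has no entry at least $y+1+w$, then $w=1$ and one test of level $y+2$ from $b$ is a separator. Otherwise take a test of level $y+1+w$, which kills $0$ if $e>0$, and kill its $N$ survivors by $(*)$.

If this uses at most two tests, then $W\le2y+2+w$, while $Q\ge(h-1)y+2w$ by \eqref{eq:Q}. Since $h\ge5$, inequality \eqref{eq:C} gives
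\[
F\le2y+2+w-\tfrac57(4y+2w)+\tfrac{10}7\le\tfrac{15}7.
\]

Otherwise $N\ge2$, so one of the survivors is cheap. Put $\nu=\min(\sigma,N+1)$. Either this separator or that of the claim has weight $W\le(y+1)\nu+w-(y-\mu)$. We have $t\ge N\ge\nu-1$ and $D\ge N+2(w-1)$, so $Q+(y-\mu)\ge hy+2\nu+2w-4$. By \eqref{eq:C} and $\nu\le\frac23h$,
\[
F\le\Bigl(y-\frac37\Bigr)\nu-\frac{5y-2}7h-\frac37w+\frac{20}7\le-\frac{hy}{21}+\frac{17}7.
\]

\case{3} All entries are at most $y+1$, and $y\ge2$. Now $e=D=0$. Since $\sigma\le\frac57h$, we get from \eqref{eq:C}, \eqref{eq:Q} and \eqref{eq:W} that
\[
F\le3\sigma-\frac{10h+5t}7+\frac{\gamma h}7.
\]
If $\gamma\le1$, then $3\sigma\le h+t+3$ gives $F\le3-\frac27(h-t)$. If $Y=1$ and $t\le h/2$, then $\sigma\le t+1$ gives $F\le3+\frac87(2t-h)\le3$.

Let $Y=1$ and $t>h/2$, so that $p=h$ and $n=h+Q$. Apply Proposition~\ref{pr:merge} with $x=y+1$, using $\max(2m-h,0)\ge m-h/2$. It gives
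\[
\delta\le\tfrac32h+\sum_i\min(c_i,y)\le\tfrac32h+y\sigma-\max(y-\mu-1,0).
\]
We have $\frac57(y-\mu)-\max(y-\mu-1,0)\le\frac57$, and again $\sigma\le\frac57h$. Therefore
\[
F\le\frac32h+2\sigma-\frac57(3h+t)+\frac57\le\frac{h-2t}{42}+\frac{19}7<3.
\]

\case{4} $y=1$ and all entries are $1$ or $2$. Here $\mu=z=1$, $|A_2|=t$ and $Q=h+t$. The blocks of $0$'s in $Y$ have length $1$, so $p\le q<h(l_Y+1)$. This forces $p_Y=l_Y$. If $l_Y\ge2$, then $\gamma<0$, and $F\le2\sigma-\frac57(h+t)\le2$.

So let $Y=1$ and $n=2h+t$. A separator of size $\sigma'$ gives $\delta\le h+2\sigma'$.

Suppose that $t\le h/2$. If $A_2-A_2=B_2-B_2$ were a proper subgroup, we could rotate both sets into one coset and obtain a decomposition of smaller order. So (T3) or Proposition~\ref{pr:sets}(a) gives a separator of size at most $t/2+2$. Then $\delta\le h+t+4\le\frac35n+4\le\frac57n+3$.

Suppose that $\lambda=t/h>\frac12$. Proposition~\ref{pr:merge}, applied to the tests of level $2$ at all points of $A_2$, gives $\delta\le2h$. We may therefore assume $2h>\frac57n+3$, that is,
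\[
h(4-5\lambda)>21.
\]
In particular, $\lambda<\frac45$ and $h>14$. Any two translates of $B_2$ intersect, so $\tau\ge3$. The left side of \eqref{eq:tau} is then at most $h/3+2$ if $\tau\le h/3$, and at most $\tau+1$ otherwise. By Proposition~\ref{pr:sets}(b) there is a separator of size
\[
\sigma'\le\max\bigl(h/3+2,\ 5+h\lambda^4\bigr).
\]
It remains to check that both terms are at most $\frac1{14}(3+5\lambda)h+\frac32$, for this gives $h+2\sigma'\le\frac57n+3$.

For the first term this follows from $\lambda>\frac12$ and $h>14$. For the second we need $h(3+5\lambda-14\lambda^4)\ge49$. The concave function $50\lambda-42\lambda^4-19$ is positive at $\frac12$ and at $\frac45$. Hence $3+5\lambda-14\lambda^4\ge\frac73(4-5\lambda)$ on this interval, and the assumption $h(4-5\lambda)>21$ gives the required inequality.
\end{proof}

The five lemmas cover all cases, so Theorems~\ref{th:stab} and \ref{th:main} are proved.

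\section{Conclusions}

We have determined $k(n)$ for all $n\ge99$ and the extremal pairs for all $n\ge127$. We have not settled every length. After the computations of \cite{LPR} for $n\le32$, the open cases are
\[
n=36,40,\dots,56,\qquad n=35,39,\dots,63,\qquad n=34,38,\dots,98.
\]
For each of them Theorem~\ref{th:main} gives $g(n)\le k(n)\le g(n)+3$.

A second family explains why the computed values sometimes exceed $g(n)$. Take the mirror images with gap vectors $(x,y,z)$ and $(x,z,y)$, where $x>y>z\ge0$. A subword of the first that is not a subword of the second has three $1$'s. Its gap vector $c\le(x,y,z)$ is below neither $(y,x,z)$ nor $(x,z,y)$, so $c_0>y$ and $c_1>z$. Hence $\delta\ge y+z+5=n-x+2$. For $n\ge6$ one can take $x=\lceil n/3\rceil$, which gives $k(n)\ge\lfloor\frac23n\rfloor+2$.

All values computed in \cite{LPR} for $6\le n\le32$ agree with the formula
\[
k(n)=\max\bigl\{g(n),\ \lfloor\tfrac23n\rfloor+2\bigr\},
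\]
and we conjecture that it holds for all $n\ge6$. The same family shows that the coefficient $\frac57$ in Theorem~\ref{th:stab} cannot be lowered below $\frac23$. We do not know its optimal value, nor whether Theorem~\ref{th:main} holds over larger alphabets.

\begin{thebibliography}{9}

\bibitem{DS} M.~Dud\'ik, L.~J.~Schulman, Reconstruction from subsequences, \emph{J. Combin. Theory Ser. A} 103 (2003), 337--348.

\bibitem{ELST} P.~L.~Erd\H{o}s, P.~Ligeti, P.~Sziklai, D.~C.~Torney, Subwords in reverse-complement order, \emph{Ann. Comb.} 10 (2006), 415--430.

\bibitem{Fr} G.~A.~Freiman, Groups and the inverse problems of additive number theory (in Russian), in: \emph{Number-theoretic studies in the Markov spectrum and in the structural theory of set addition}, Kalinin Gos. Univ., 1973, 175--183.

\bibitem{KR} I.~Krasikov, Y.~Roditty, On a reconstruction problem for sequences, \emph{J. Combin. Theory Ser. A} 77 (1997), 344--348.

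\bibitem{Le} V.~K.~Leont'ev, Reconstruction of cyclic words from their fragments, \emph{Probl. Inf. Transm.} 48 (2012), 193--197.

\bibitem{Lo83} M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983, Chapter 6.

\bibitem{LPR} S.~Luchinin, S.~Puzynina, M.~Rao, Recovery of cyclic words by their subwords, arXiv:2412.03289 (2024).

\end{thebibliography}

\end{document}
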